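\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\hma}{h_{\mathrm{ma}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\begin{center}
\textbf{\Large Finite Size Corrections to the Domain Wall Fluctuations\medskip\\ of the Six-Vertex Model at the Ice Point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract}. We study the edge of a frozen corner in the six-vertex model with domain wall boundary conditions and equal weights. Its one-point law is known to converge to the GUE Tracy--Widom distribution. We prove an asymptotic expansion of this law to all orders. After an explicit shift of order one the distance to the limit is of exact order $N^{-2/3}$, as hoped for by Pr\"ahofer and Spohn, and the leading correction is obtained in closed form. The expansion is uniform along the whole arctic arc, so that Tracy--Widom statistics persist at every distance $\gg N^{1/2}$ from the contact points. We also obtain a local limit theorem and the finite size corrections to mean and variance.

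\section{Introduction}\label{sec1}

A configuration of the six-vertex model with domain wall boundary conditions (DWBC) consists of $n=N+1$ up-right lattice paths. They enter an $n\times n$ square from the West, leave it to the North, and may share vertices but no edges. At the ice point all configurations are equally likely. Recording the turns of the paths, one obtains a uniformly random alternating sign matrix (ASM). For large $N$ the four corners freeze. We consider the edge $h_N(k)$ of the South-East (SE) facet, viewed in a frame rotated by $\pi/4$.

The macroscopic edge $\hma$ was found by Colomo and Pronko \cite{CP10} and established by Aggarwal \cite{A20}. Using KPZ scaling theory, Pr\"ahofer and Spohn \cite{PS23} predicted that $h_N(\lfloor Nx\rfloor)\simeq N\hma(x)-(\Gamma(x)N)^{1/3}\xi_{\mathrm{TW}}$, where
\begin{equation}\label{hG}
\hma(x)=2-\sqrt{3(1-x^2)},\qquad \Gamma(x)=\frac{(1-4x^2)^2}{2\sqrt{3(1-x^2)}},\qquad |x|<\tfrac12,
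\end{equation}
and $\xi_{\mathrm{TW}}$ has the GUE Tracy--Widom distribution function $F_2$. Their Monte Carlo data support the prediction and raise two further questions. Firstly, convergence is visibly slow near the contact points $x=\pm\frac12$. Secondly, they expect an error of order $N^{-1/3}$ and suggest that suitable offsets might reduce it to $N^{-2/3}$, as happens for some growth models \cite{FF11}.

By now the limit itself is a theorem. For $x=0$ it follows from a determinant formula conjectured and analyzed by Colomo and Pronko \cite{CP24} and proved by Li \cite{Li26}. Liao \cite{L26} found a Pfaffian formula for frozen rectangles and proved convergence to $F_2$, and to the Airy line ensemble, at every interior point of the arc. Liao and Zhang \cite{LZ26} extended the latter result to all weights with $a,b\le c$ and supplied tail bounds on the scale $N^{1/3}$. Earlier, the maximum of the outermost path was shown to be GOE Tracy--Widom \cite{ACJ23}, and the contact point to be governed by the GUE corners process \cite{G14}. To our knowledge, none of these works gives a rate of convergence to $F_2$ or a Tracy--Widom limit as $|x|\to\frac12$.

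Our contribution answers both questions. With $x=k/n$ and $\lambda=(\Gamma(x)n)^{1/3}$ we expand the law of $h_N(k)$ to all orders in $1/\lambda$. The first terms are
\begin{equation}\label{intro}
\Prob\big(h_N(k)\ge h\big)=F_2(t)+\frac{\alpha(x)t^2F_2'(t)-\beta(x)F_2''(t)}{\lambda^2}+O(\lambda^{-3}),
\end{equation}
where $h\in k+2\mathbb Z$, $\;t=\big(n\hma(x)-\frac13(1-4x^2)-h\big)/\lambda$, and
\begin{equation}\label{ab}
\alpha(x)=\frac{3}{20(1-x^2)}+\frac{4x^2}{3},\qquad \beta(x)=\frac{9}{40(1-x^2)}+\frac{(1-4x^2)^2}{9}.
\end{equation}
The constant in the error term does not depend on $N$, $k$, or $h$.

The proof starts from an inclusion-exclusion formula for the probability of a frozen rectangle, which we verify by the interpolation method of Izergin and Korepin \cite{ICK92}. This probability was introduced, and written as a different multiple integral, in \cite{CP08}. At the ice point we use Stroganov's observation on the Fourier modes of the partition function \cite{S06} and a Pfaffian identity of Okada \cite{O98,IOTZ06}. The latter also appears in \cite{Li26}, and a Pfaffian structure for rectangles was obtained before in \cite{L26}. No result of \cite{Li26,L26,LZ26} is used. The corrections turn out to be linear in the derivatives of $F_2$, a form put forward for random matrices by Bornemann \cite{B24}. We derive it from Virasoro constraints, in the spirit of \cite{ASM95}.

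In Section \ref{sec2} we define the model and derive the exact formula. In Section \ref{sec3} we state the theorem and compute the coefficients of the expansion. The errors are estimated in Section \ref{sec4}. In Section \ref{sec5} we complete the proof and discuss its consequences.

\section{Domain wall boundary conditions}\label{sec2}

Label a vertex by its distances $i,j\in\{0,\dots,N\}$ from the bottom row and from the rightmost column. The outermost path meets each diagonal $j-i=k$, $|k|\le N$, exactly once, and $h_N(k)$ is the value of $i+j$ at that vertex. This is the edge function of \cite{PS23}. It takes values in $k+2\mathbb Z$ and its law is even in $k$. Let $E_n(p,q)$ be the probability that no path visits the SE corner block of $p$ rows and $q$ columns. Then
\begin{equation}\label{efp}
\Prob\big(h_N(k)\ge h\big)=E_n(p,q),\qquad h=p+q,\quad k=q-p .
\end{equation}

\paragraph{An inclusion-exclusion formula.}
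We first allow for general weights. Put $[z]=\sin z/\sin\eta$ and attach a parameter $u$ to each row and $v$ to each column. Empty and doubly occupied vertices have weight $a$, straight vertices weight $b$, and turns weight $1$, where
\[
a(u,v)=[v-u],\qquad b(u,v)=[v-u+\eta].
\]
We also write $f=b/a$. If an argument of $a,b,f$ is a set, the product over its elements is understood. The ice point is $\eta=\pi/3$, $u=0$, $v=\eta$. For row parameters $U$ and column parameters $V$ the partition function is \cite{ICK92}
\begin{equation}\label{IK}
Z(U;V)=b(U,V)\,\frac{\det\big(1/(a(u,v)b(u,v))\big)_{u\in U,v\in V}}{\det\big(1/a(u,v)\big)_{u\in U,v\in V}},
\end{equation}
with $Z(\emptyset;\emptyset)=1$. The denominator is a Cauchy determinant. Korepin's recursions read
\begin{align}
Z(U\cup u;V\cup v)&=b(u,V)\,b(U,v)\,Z(U;V)&&\text{if } v=u,\label{recA}\\
Z(U\cup u;V\cup v)&=a(u,V)\,a(U,v)\,Z(U;V)&&\text{if } v=u-\eta.\label{recB}
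\end{align}
Write $U=P\cup P'$ and $V=Q\cup Q'$, where $P$ and $Q$ belong to the $p$ rows and $q$ columns of the corner block. Let $Z^{\mathrm{fr}}$ be the total weight of the configurations in which this block is empty.

\begin{proposition}\label{prop1}
For generic parameters,
\begin{multline}\label{IE}
Z^{\mathrm{fr}}=\sum_{\substack{S\subset P,\ T\subset Q\\ |S|=|T|}}(-1)^{|S|}\,Z(T;S)\,Z(U\setminus S;V\setminus T)\;a(S,Q\setminus T)\,a(P\setminus S,T)\\
\times b(S,Q')\,b(P',T)\,f(P\setminus S,S)\,f(T,Q\setminus T).
\end{multline}
\end{proposition}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Fix $u\in P$. The right side is symmetric in $P$, so its simple poles at coinciding elements of $P$ cancel. Counting degrees, both sides are therefore linear combinations of the $n$ functions $e^{\ii ju}$, $j=1-n,3-n,\dots,n-1$. It suffices to compare them at $n$ values of $u$.

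Let $u=v$ with $v\in Q$. The left side contains the factor $a(P,Q)$ and vanishes. On the right, the terms with exactly one of $u\in S$, $v\in T$ vanish. The others come in pairs $(S,T)$, $(S\cup u,T\cup v)$ of opposite sign. By \eqref{recA}, in both members of a pair the factors involving $u$ or $v$ multiply to
\[
b(u,S)\,b(T,u)\,b\big(U\setminus(S\cup u),u\big)\,b\big(u,V\setminus(T\cup v)\big),
\]
and the remaining factors agree. Hence the right side vanishes as well.

Let $u=v+\eta$ with $v\in Q'$, so that $b(u,v)=0$. By the Yang--Baxter equation $Z^{\mathrm{fr}}$ is symmetric in $P$ and in $Q'$. We may thus attach $u$ to the bottom row and $v$ to the leftmost column. Their common vertex must be a turn, which fixes this row and this column. Hence $Z^{\mathrm{fr}}$ equals $a(u,V\setminus v)\,a(U\setminus u,v)$ times the same quantity with $u,v$ removed. On the right the terms with $u\in S$ vanish. Each other term reduces with the same factor, by \eqref{recB} and the identity $b(u',v)f(u,u')=a(u',v)$. The induction hypothesis gives equality.
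\end{proof}

To write the sum as an integral we introduce
\[
\kappa(u,v)=\frac{Z(U\cup v;V\cup u)}{Z(U;V)\,b(v,V)\,b(U,u)},\qquad \omega(z)=\frac{f(z,Q)}{f(P,z)}.
\]
By \eqref{recA}, $\kappa(z,z)=1$. We evaluate $Z(U\cup T;V\cup S)$ in two ways, first by \eqref{recA} and then by taking Schur complements in both determinants of \eqref{IK}. This gives
\begin{align*}
Z(U\cup T;V\cup S)&=Z(U\setminus S;V\setminus T)\,b(S\cup T,V)\,b(U,S\cup T)\,\frac{b(T,S)}{b(S,T)}\\
&=Z(U;V)\,b(T,V)\,b(U,S)\,b(T,S)\,\frac{\det\big(\kappa(u,v)/(a(u,v)b(v,u))\big)}{\det\big(1/a(u,v)\big)},
\end{align*}
with determinants indexed by $u\in S$, $v\in T$. Solve for $Z(U\setminus S;V\setminus T)$, insert into \eqref{IE}, and evaluate the Cauchy determinants. After division by $Z(U;V)$, a term with $|S|=|T|=r$ becomes
\[
(-1)^rJ_r(S,T)\prod_{u\in S}\operatorname{Res}_{u}\omega^{-1}\prod_{v\in T}\big(-\operatorname{Res}_{v}\omega\big),
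\]
where
\[
J_r(S,T)=\frac{b(S,T)\,b(T,S)}{(\sin\eta)^{2r}\,b(S,S)\,b(T,T)}\,\det\Big(\frac1{a(u,v)b(v,u)}\Big)\det\Big(\frac{\kappa(u,v)}{a(u,v)b(v,u)}\Big).
\]

From now on $\eta=\pi/3$. Let $u_i$ run counterclockwise over a small circle about $0$, and $v_i$ clockwise over a circle of twice that radius about $\eta$. For $U$ sufficiently close to $0$ and $V$ sufficiently close to $\eta$,
\begin{equation}\label{int}
\frac{Z^{\mathrm{fr}}}{Z(U;V)}=\sum_{r\ge0}\frac{(-1)^r}{(r!)^2}\oint\!\cdots\!\oint J_r\big(\{u_i\},\{v_i\}\big)\prod_{i=1}^r\frac{\omega(v_i)}{\omega(u_i)}\,\frac{du_i\,dv_i}{(2\pi\ii)^2}.
\end{equation}
Indeed, the $u$-integrations pick only the poles at $P$. Afterwards there is no pole at $v_j=u_i+\eta$. In the first determinant it is cancelled by $b(T,S)$, and in the second $\kappa(u,v)$ is divisible by $b(v,u)$ for $u\in P$, by \eqref{recA}. Repeated residues vanish because of the determinants, so the sum stops at $r=\min(p,q)$. We now let $U\to0$ and $V\to\eta$ in \eqref{int}, and the left side becomes $E_n(p,q)$.

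\paragraph{The ice point.}
Put $\sigma(z)=\frac13\sin3z$, so that $[\eta+z][\eta-z]=\sigma(z)/\sin z$. With $d_{ij}=v_j-u_i$, Cauchy's formula gives
\begin{equation}\label{Jice}
J_r=\det\Big(\frac1{\sin d_{ij}}\Big)\,\det\Big(\frac{[d_{ij}+\eta]}{\sigma(d_{ij})}\Big)\,\det\Big(\frac{[d_{ij}+\eta]\,\kappa(u_i,v_j)}{\sigma(d_{ij})}\Big)\Big/\det\Big(\frac1{\sigma(d_{ij})}\Big).
\end{equation}
To compute $\kappa$, define
\[
\psi_j(z)=\int_{-z}^z(\cos3y-\cos3z)^j\cos y\,dy,\qquad H_j(z)=\mathrm{const}\cdot\frac{\psi_j(z)}{\sin^{2j+1}(3z/2)},\qquad H_j(0)=1 .
\]
The function $H_j$ is even and holomorphic for $|\re z|<2\eta$. We further set
\begin{gather}
g(z)=\big(\cos\tfrac{3z}2\,H_{n-1}(z),\ \sin\tfrac{3z}2\,H_n(z)\big),\qquad K(u,v)=\frac{g(u-\eta)\wedge g(v)}{H_n(\eta)},\nonumber\\
e^{\Phi(z)}=\mathrm{const}\cdot\tan^n\tfrac{3z}2\;\sin^{p-n}z\;\sin^{n-q}(\eta-z)\;\sin^{q-p}(\eta+z),\label{Phi}
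\end{gather}
where $\wedge$ is the determinant of two vectors in $\mathbb C^2$.

\begin{lemma}\label{lem1}
At the ice point $K(z,z)=1$ and
\[
[v-u+\eta]\,\kappa(u,v)\,\omega(v)/\omega(u)=K(u,v)\,e^{\Phi(v)-\Phi(u)}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the span of the $2n+2$ functions $e^{\ii(3j\pm1)z}$, $j=-n,2-n,\dots,n$. Expand \eqref{IK} along the row $v$. As a function of $v$, the product $Z(U\cup v;V\cup u)\,a(U,v)\,b(V\cup u,v)$ is then a linear combination of the functions $b(v',v)\prod_{v''\ne v'}\sigma(v''-v)$, with $v',v''\in V\cup u$. Hence it lies in $\mathcal G$. The same argument applies to the column $u$. At the ice point, therefore,
\[
Y(u,v)=Z(U\cup v;V\cup u)\,[v-u+\eta]\,\sin^{2n}(u-\eta)\,\sin^{2n}v
\]
lies in $\mathcal G$ as a function of either $v$ or $u-\eta$, and vanishes to order at least $2n$ at the origin of that variable.

By Vandermonde's determinant these conditions define a two-dimensional space. It contains $\psi_n$, as seen by expanding the integrand, and hence $\psi_n'=3n\sin3z\,\psi_{n-1}$. It is thus spanned by the two components of $\sin^{2n}(3z/2)\,g(z)$, and $Y$ is a bilinear form in this vector taken at $u-\eta$ and at $v$. Now $Y=0$ for $v=u-\eta$, and the three quadratic monomials in the components of $g$ vanish to different orders at $0$. So the form is antisymmetric,
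\[
Y(u,v)=\mathrm{const}\cdot\cos^{2n}\tfrac{3u}2\,\sin^{2n}\tfrac{3v}2\;g(u-\eta)\wedge g(v).
\]
We have $b(z,V)=b(U,z)=[\eta+z]^n$ and $\omega(z)=[z]^p[\eta+z]^{q-p}[\eta-z]^{-q}$. Together with $\sin3z=4\sin z\sin(\eta-z)\sin(\eta+z)$ this yields the claimed identity up to a constant. The constant is fixed by $\kappa(z,z)=1=K(0,0)$.
\end{proof}

\begin{lemma}\label{lem2}
Let $|\im z|\le2$. For $|\re z|\le\eta$, $H_j(z)$ has a uniform asymptotic expansion in powers of $1/j$, with leading term $1$ and coefficients polynomial in $\sin^2(3z/2)$. For $|\re z|\le\pi/2$, $H_j(z)$ is bounded uniformly in $j$ and $z$.
\end{lemma}

\begin{proof}
The substitution $\sin\frac{3y}2=\tau\sin\frac{3z}2$ and analytic continuation give, for $|\re z|<\eta$,
\[
H_j(z)=\frac{\int_{-1}^1(1-\tau^2)^j\,\chi(\tau\sin\frac{3z}2)\,d\tau}{\int_{-1}^1(1-\tau^2)^j\,d\tau},\qquad \chi(y)=\frac{\cos(\frac23\arcsin y)}{\sqrt{1-y^2}}.
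\]
The integral of $|\chi(\tau\sin\frac{3z}2)|$ over $\tau$ is bounded uniformly in $z$. So the range outside a fixed small neighborhood of $\tau=0$ is exponentially small, and Taylor expansion of $\chi$ proves the first claim.

The frequencies of $\psi_j$ have a common parity and are not multiples of $3$. Hence $\psi_j(z)=-\psi_j(z-2\eta)\pm\psi_j(z-\eta)$, that is,
\[
H_j(z)=H_j(z-2\eta)\pm\cot^{2j+1}\tfrac{3z}2\,H_j(z-\eta).
\]
Since $|\cot\frac{3z}2|\le1$ for $\eta\le\re z\le\pi/2$, the second claim follows.
\end{proof}

Formula \eqref{Jice} is convenient for expansions, but its denominator obstructs estimates at large $r$. We remove it by two identities of Okada \cite{O98,IOTZ06}. Let $W(y)$ be the $2r\times2r$ determinant with rows $(1,X_i,\dots,X_i^{r-1},y_i,y_iX_i,\dots,y_iX_i^{r-1})$. Then
\[
\Pf\Big(\frac{(y_j-y_i)(y_j'-y_i')}{X_j-X_i}\Big)=\frac{W(y)W(y')}{\prod_{i<j}(X_j-X_i)},\quad
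\det\Big(\frac{y_j-y_i}{X_j-X_i}\Big)_{i\le r<j}=\frac{\pm W(y)}{\prod_{i\le r<j}(X_j-X_i)} .
\]
Take $X=e^{6\ii z}$ and $(z_1,\dots,z_{2r})=(u_1,v_1,\dots,u_r,v_r)$. By homogeneity, for arbitrary vectors $e_i,g_i\in\mathbb C^2$,
\begin{equation}\label{okada}
\Pf\Big(\frac{(e_i\wedge e_j)(g_i\wedge g_j)}{\sigma(z_j-z_i)}\Big)=\det\Big(\frac{e_{2i-1}\wedge e_{2j}}{\sigma(d_{ij})}\Big)\det\Big(\frac{g_{2i-1}\wedge g_{2j}}{\sigma(d_{ij})}\Big)\Big/\det\Big(\frac1{\sigma(d_{ij})}\Big).
\end{equation}
The sign is fixed by letting $v_i\to u_i$.

For $z$ on the $u$-contour put $\hat z=z-\eta$ and $\hat\Phi=-\Phi$. On the $v$-contour put $\hat z=z$ and $\hat\Phi=\Phi$. On the union of the contours we define two antisymmetric kernels,
\[
A(z,z')=\frac{[\hat z'-\hat z]\;g(\hat z)\wedge g(\hat z')}{H_n(\eta)\,\sigma(z'-z)}\,e^{\hat\Phi(z)+\hat\Phi(z')},\qquad B(u,v)=-B(v,u)=\frac1{\sin(v-u)},
\]
with $B=0$ for two points on the same contour. Note that $[\hat z'-\hat z]$ is a wedge product. By \eqref{Jice}, Lemma \ref{lem1} and \eqref{okada}, the integrand of \eqref{int} equals $\Pf A\,\Pf B$. This product is symmetric in all $2r$ variables and vanishes unless $r$ of them lie on each contour. Expanding $\Pf A$ we arrive at
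\begin{equation}\label{T}
E_n(p,q)=\mathcal T(\mu):=\sum_{r\ge0}\frac{(-1)^r}{2^rr!}\int\Pf\big(B(z_i,z_j)\big)_{i,j\le2r}\prod_{i=1}^r\mu(dz_{2i-1},dz_{2i}),
\end{equation}
where $\mu(dz,dz')=A(z,z')\,dz\,dz'/(2\pi\ii)^2$.

\section{Scaling theory}\label{sec3}

For $|k|<n/2$ and $h\in k+2\mathbb Z$ we use the variables
\begin{equation}\label{vars}
x=\frac kn,\quad m=1-4x^2,\quad \lambda=\frac1\eps=(\Gamma(x)n)^{1/3},\quad s=\frac{n\hma(x)-h}{\lambda},\quad t=s-\frac{m}{3\lambda}.
\end{equation}

\begin{theorem}\label{thm}
There are functions $F_{2,j}(t;x)$, $j\ge2$, with the following property. For every $M\ge2$ there is a constant $C_M$ such that
\begin{equation}\label{main}
\Big|\Prob\big(h_N(k)\ge h\big)-F_2(t)-\sum_{j=2}^{M-1}\lambda^{-j}F_{2,j}(t;x)\Big|\le C_M\lambda^{-M}
\end{equation}
for all $N$, all $|k|<n/2$ with $\lambda\ge1$, and all $h\in k+2\mathbb Z$. Each $F_{2,j}$ is a finite linear combination of the functions $t^iF_2^{(l)}(t)$, $i\ge0$, $l\ge1$, with coefficients continuous in $x\in[-\frac12,\frac12]$. In particular, with $\alpha,\beta$ from \eqref{ab},
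\[
F_{2,2}(t;x)=\alpha(x)\,t^2F_2'(t)-\beta(x)\,F_2''(t).
\]
\end{theorem}

In this section we construct the series as a formal power series. Sections \ref{sec4} and \ref{sec5} show that it is asymptotic. By symmetry we assume $x\ge0$.

\paragraph{The saddle point.}
Put $\theta=\frac\pi6-\arcsin x\in(0,\frac\pi6]$. Then $p=n(1-\cos\theta)-\frac12s\lambda$ and $q=n(1-\cos(\eta-\theta))-\frac12s\lambda$. Hence $\Phi=n\Phi_0-\frac12s\lambda\,\ell+\mathrm{const}$, where $\ell(z)=\log\big(\sin z/\sin(\eta-z)\big)$ and
\begin{equation}\label{Phi0}
\Phi_0(z)=\log\tan\tfrac{3z}2-\cos\theta\,\log\sin z+\cos(\eta-\theta)\log\sin(\eta-z)+x\log\sin(\eta+z).
\end{equation}
Here $x=\cos\theta-\cos(\eta-\theta)$. We fix the constant by $\Phi(\theta)=0$. Using $\sin3z\cot z=\cos3z+2\cos z$ at the arguments $z$ and $\eta\pm z$, one finds
\begin{equation}\label{deriv}
\Phi_0'(z)=\frac{3\big(1-\cos(z-\theta)\big)}{\sin3z},\qquad \ell'(z)=\frac{2\sqrt3}{1-4\sin^2(z-\frac\pi6)}.
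\end{equation}
So $\theta$ is a double critical point. We substitute $z=\theta+\delta w$ and note that
\begin{equation}\label{delta}
\delta:=\frac{m\eps}{\sqrt3},\qquad \frac1n=\frac{m^2\eps^3}{2\sqrt{3(1-x^2)}}.
\end{equation}
Since $\sin3z=\cos(z-\frac\pi6)\big(1-4\sin^2(z-\frac\pi6)\big)$, we obtain
\begin{align}
\frac{d\Phi}{dw}&=\frac{m}{1-4\sin^2(z-\frac\pi6)}\Big(\frac{\sqrt{1-x^2}}{\cos(z-\frac\pi6)}\,\frac{2(1-\cos\delta w)}{\delta^2}-s\Big)\label{dPhi}\\
&=\big(1+l_1\eps w+l_2\eps^2w^2+\cdots\big)\Big(w^2\big(1+\nu_1\eps w+\nu_2\eps^2w^2+\cdots\big)-s\Big),\nonumber
\end{align}
where
\[
l_1=-\frac{8x\sqrt{1-x^2}}{\sqrt3},\quad l_2=l_1^2+\frac{4m(1-2x^2)}3,\quad \nu_1=-\frac{xm}{\sqrt{3(1-x^2)}},\quad \nu_2=\nu_1^2+\frac{5m^2}{36}.
\]
Because $\delta$ carries the factor $m$, both series in $\eps w$ converge, and are bounded, on a disc independent of $x\in[0,\frac12]$. To leading order $\Phi=w^3/3-sw$, which confirms the coefficient $\Gamma(x)$ of \cite{PS23}.

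\paragraph{Expansion in power sums.}
Write $u_i=\theta+\delta w_i$, $v_i=\theta+\delta w_i'$, and $\pp_j=\sum_{i=1}^r\big((w_i')^j-w_i^j\big)$. We claim that the integrand of \eqref{int}, including the Jacobian $\delta^{2r}$, has the formal expansion
\begin{equation}\label{Qj}
\det\Big(\frac1{w_j'-w_i}\Big)^2e^{\pp_3/3-s\pp_1}\big(1+\eps Q_1+\eps^2Q_2+\cdots\big).
\end{equation}
Here $Q_j$ is a polynomial in $s,\pp_1,\pp_2,\dots$ which does not depend on $r$, vanishes when all $\pp_i=0$, and has coefficients continuous in $x\in[0,\frac12]$.

For the factor $\prod_ie^{\Phi(v_i)-\Phi(u_i)}$ this is clear from \eqref{dPhi}. By Lemma \ref{lem2}, $K(u,v)=\cos\frac32(v-u)+\sum_{j\ge1}n^{-j}K_j(u,v)$ as an asymptotic series, and $K_j(z,z)=0$ by Lemma \ref{lem1}. Thus each of the four determinants in \eqref{Jice} takes the form $\delta^{-r}\det\big(R(w_i,w_j')/(w_j'-w_i)\big)$. The formal series $R=1+O(\eps)$ satisfies $R(w,w)=1$, and its coefficient of $\eps^j$ is a polynomial of degree at most $j$.

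Divide such a determinant by $\det\big(1/(w_j'-w_i)\big)$. By antisymmetry, the coefficient of $\eps^j$ in the quotient is a polynomial of degree at most $j$, symmetric in the $w_i$ and in the $w_i'$. Comparing residues, at $w_r=w_r'$ it reduces to the coefficient for $r-1$. By Stembridge's theorem \cite{St85}, a polynomial which is symmetric in both groups of variables, and becomes independent of $w_r$ upon setting $w_r'=w_r$, is a polynomial in the $\pp_i$. By degree only $\pp_1,\dots,\pp_j$ occur. They are algebraically independent for $r\ge j$, so one polynomial serves for all $r$. This proves \eqref{Qj}.

Polynomials of degree at most two are spanned by $1,\pp_1,\pp_1^2,\pp_2$ and are already determined at $r=1$. Also $1/n=O(\eps^3)$. Through order $\eps^2$ the four determinants therefore contribute, with $d=\delta\pp_1$,
\[
\frac{d}{\sin d}\;\frac{d\,[d+\eta]\cos\frac{3d}2}{\sigma(d)}=1+\frac d{\sqrt3}+\frac{d^2}{24}+\cdots .
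\]
Consequently
\begin{equation}\label{Q12}
Q_1=G_1+\tfrac m3\pp_1,\qquad Q_2=G_2+\tfrac12G_1^2+\tfrac m3\pp_1G_1+\tfrac{m^2}{72}\pp_1^2,
\end{equation}
where $G_1=\frac14(l_1+\nu_1)\pp_4-\frac12sl_1\pp_2$ and $G_2=\frac15(l_2+l_1\nu_1+\nu_2)\pp_5-\frac13sl_2\pp_3$.

\paragraph{Reduction to derivatives of $F_2$.}
For a polynomial $Q$ in the $\pp_j$ define
\[
\langle Q\rangle=\sum_{r\ge0}\frac{(-1)^r}{(r!)^2}\int Q\,\det\Big(\frac1{w_j'-w_i}\Big)^2e^{\pp_3/3-s\pp_1}\prod_{i=1}^r\frac{dw_i\,dw_i'}{(2\pi\ii)^2}.
\]
The $w_i$ run upwards in the open left half plane with asymptotic directions $\pm3\pi/4$. The $w_i'$ run upwards in the open right half plane with directions $\pm\pi/3$. The series converges because of
\begin{equation}\label{gram}
\Big|\det\Big(\frac1{X_j'-X_i}\Big)\Big|\le\prod_i\big|4\re X_i\,\re X_i'\big|^{-1/2},\qquad \re X_i<0<\re X_j',
\end{equation}
which is Gram's inequality for $1/(X'-X)=\int_0^\infty e^{yX}e^{-yX'}dy$. Inserting the double integral for the Airy kernel into the Fredholm series of $F_2$ \cite{TW94} gives $\langle1\rangle=F_2(s)$. For $Q$ independent of $s$ we have $\langle\pp_1Q\rangle=-\partial_s\langle Q\rangle$.

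Apply $\sum\partial_w\,w^{j+1}$ to the integrand, the sum running over all $2r$ variables. The integral of the result vanishes. For $j\ge-1$ this yields, with $\pp_0=0$,
\begin{equation}\label{vir}
\Big\langle\Big(\pp_{j+3}-s\,\pp_{j+1}+\sum_{i=1}^{j-1}\pp_i\pp_{j-i}\Big)Q+\sum_{i\ge1}i\,\pp_{i+j}\frac{\partial Q}{\partial\pp_i}\Big\rangle=0 .
\end{equation}
Give $\pp_i$ the degree $i$. Then \eqref{vir} replaces any monomial containing some $\pp_i$, $i\ge2$, by monomials of lower degree, and it never produces a constant term. By induction, each $\langle Q_j\rangle$, $j\ge1$, is a finite linear combination of the $s^iF_2^{(l)}(s)$ with $l\ge1$.

In particular $\langle\pp_2\rangle=\langle\pp_4\rangle=0$ and
\begin{gather*}
\langle\pp_3\rangle=-sF_2',\qquad \langle\pp_5\rangle=-s^2F_2'-F_2'',\\
\langle\pp_2^2\rangle=2F_2',\qquad\langle\pp_2\pp_4\rangle=4sF_2',\qquad\langle\pp_4^2\rangle=8s^2F_2'+4F_2''.
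\end{gather*}
It follows that $\langle G_1\rangle=\langle\pp_1G_1\rangle=0$ and
\[
\tfrac12\langle G_1^2\rangle=\tfrac14\nu_1^2s^2F_2'+\tfrac18(l_1+\nu_1)^2F_2'',\qquad
\langle G_2\rangle=\tfrac13l_2s^2F_2'-\tfrac15(l_2+l_1\nu_1+\nu_2)(s^2F_2'+F_2'').
\]
Inserting the values of $l_i,\nu_i$ into \eqref{Q12}, we find
\begin{equation}\label{coef}
\langle Q_1\rangle=-\tfrac m3F_2',\qquad\langle Q_2\rangle=\tfrac12\big(\tfrac m3\big)^2F_2''+\alpha(x)s^2F_2'-\beta(x)F_2''.
\end{equation}
The terms with $m/3$ are those of the Taylor expansion of $F_2(s-m\eps/3)$. This is the origin of the shift in \eqref{vars}.

\section{Steepest descent estimates}\label{sec4}

Fix $M$ and put $L=(14M\log\lambda)^{1/3}$. The aim of this section is the following bound.

\begin{proposition}\label{prop2}
For $\lambda\ge\lambda_0(M)$ and $-L\le s\le L^3$,
\[
\Big|E_n(p,q)-F_2(s)-\sum_{j=1}^{M-1}\eps^j\langle Q_j\rangle\Big|\le C_M\,\eps^M .
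\]
\end{proposition}

Below, $c$ and $C$ are positive absolute constants and $\lambda_0(M)$ is taken sufficiently large. Uniformly in $x$,
\begin{equation}\label{sizes}
m\asymp\theta,\qquad\delta\asymp\theta/\lambda,\qquad n\delta^3\asymp\theta,\qquad n\theta^2\asymp\lambda^3 .
\end{equation}
In particular $0<p\le q<n$ in the stated range of $s$.

\paragraph{Contours.}
Let $\CC_-^0$ be the square with vertices $\theta,\ii\theta,-\theta,-\ii\theta$. Let $\CC_+^0$ be the pentagon with vertices $\theta$, $\eta+\ii\tau$, $\frac\pi2+\ii\tau$, $\frac\pi2-\ii\tau$, $\eta-\ii\tau$, where $\tau=\sqrt3(\eta-\theta)\in[0.9,2]$.

\begin{lemma}\label{lem3}
Uniformly in $\theta\in(0,\frac\pi6]$,
\begin{align}
\pm\re\big(\Phi_0(z)-\Phi_0(\theta)\big)&\le-\frac{c\,|z-\theta|^3}{\theta+|z-\theta|},&&z\in\CC^0_\pm,\label{desc}\\
\re\big(\Phi_0(z)+\Phi_0(z+\eta)\big)&\le2\Phi_0(\theta)-c,&&\re z=\tfrac\pi6,\ |\im z|\le2.\label{string}
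\end{align}
\end{lemma}

\begin{proof}
It suffices to treat $\im z\ge0$. We use $\Phi_0'=6\sin^2\frac{z-\theta}2/\sin3z$ and the inequality
\begin{equation}\label{sinc}
|\log(y^{-1}\sin y)|\le\log(|y|/\sin|y|),\qquad|y|<\pi,
\end{equation}
which holds because $\log(y/\sin y)$ has nonnegative Taylor coefficients.

\emph{The square.} By \eqref{sinc}, $\Phi_0'=e^{\zeta}(z-\theta)^2/(2z)$ with $|\zeta|\le\log\frac\pi2+2\log\frac\pi3<0.55$. From $\theta$ to $\ii\theta$ the argument of $(z-\theta)^2dz/z$ lies in $[-\frac\pi4,\frac\pi4]$. On the next side, $z=\theta(-y+\ii(1-y))$ with $0\le y\le1$, it equals
\[
\tfrac\pi4+\arg\big(1-y+y^2+y^3+\ii y(1-y)^2\big)\in[\tfrac\pi4,\tfrac\pi4+0.2].
\]
Since $\frac\pi4+0.75<\frac\pi2$, $\re\Phi_0$ increases at a rate of at least $c|z-\theta|^2/\theta$. This gives \eqref{desc} on $\CC^0_-$.

\emph{The slanted side,} $z=\theta+ye^{\ii\pi/3}$ with $0<y\le2(\eta-\theta)$. Here
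\[
\arg(\Phi_0'\,dz)=\tfrac\pi3+2\arg\sin\tfrac{z-\theta}2-\arg\sin3z .
\]
For $0<\re\zeta<\pi$ and $\im\zeta>0$ one has $\arg\sin\zeta=\arctan(\cot\re\zeta\,\tanh\im\zeta)<\arg\zeta$. With \eqref{sinc} this shows
\[
\tfrac\pi3-0.2\le\arg\sin\tfrac{z-\theta}2<\tfrac\pi3,\qquad-\min(\tfrac\pi2,\tfrac{3y}2)\le\arg\sin3z\le\tfrac\pi3 .
\]
The first argument is a continuous function of $y\in(0,2\eta]$ alone. Hence $\arg(\Phi_0'dz)$ stays in $[\frac\pi2+c,\frac{3\pi}2-c]$. As $|\Phi_0'|\ge cy^2/(\theta+y)$, \eqref{desc} holds on this side.

\emph{Vertical lines.} On $z=\theta+\ii y$,
\[
\partial_y\re\Phi_0=3(1-\cosh y)\cos3\theta\,\sinh3y/|\sin3z|^2\le0,
\]
and $\re\Phi_0\to0$ as $y\to\infty$. Thus $\Phi_0(\theta)\ge0$. On the lines $\re z=\frac\pi6,\frac\pi2$ one has $|\tan\frac{3z}2|=1$, and \eqref{Phi0} gives
\begin{align*}
\re\Phi_0(z)&=\cos\theta\,\log\Big|\frac{\sin(\eta-z)}{\sin z}\Big|,&&\re z=\tfrac\pi2,\\
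\re\big(\Phi_0(z)+\Phi_0(z+\eta)\big)&=\cos(\eta-\theta)\log\Big|\frac{\sin z}{\sin(\eta+z)}\Big|,&&\re z=\tfrac\pi6 .
\end{align*}
Both are at most $-c$ for $|\im z|\le2$. This proves \eqref{string}, and \eqref{desc} on the vertical side.

\emph{The horizontal side.} Here $\arg\sin3z\in[-\pi,-\frac\pi2]$, so that $\arg\Phi_0'\in(\frac\pi2,\frac{5\pi}3]$. This argument increases with $\re z$, because
\[
\im(\Phi_0''/\Phi_0')=\im\big(\cot\tfrac{z-\theta}2-3\cot3z\big)\ge3\tanh3\tau-\coth\tfrac\tau2>0
\]
for $\tau\ge0.9$. Hence $\re\Phi_0'$ changes sign at most once, from negative to positive. The maximum of $\re\Phi_0$ is attained at an end point, where \eqref{desc} is already known.
\end{proof}

The polygons touch at $\theta$ and have to be separated. In the variable $w$, we replace the part of $\CC^0_\pm$ near $\theta$ with $|\im w|\le2\sqrt L$ by the vertical segment $\re w=\pm1/L$, $|\im w|\le2\sqrt L$, joined horizontally to the polygon. Should the new vertical segment of $\CC_+^0$ lie within $\delta/(2L)$ of the line $\re z=\frac\pi6$, we put it at $\re w=2/L$ instead. Finally we cut off the vertex $-\theta$ along $\re z=-\theta+2\delta$. Call the resulting contours $\CC_\pm$, the closed regions they bound $D_\pm$, and put $D=D_-\cup D_+$.

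We call $|w|\le\lambda^{1/10}$ the local part of $\CC_\pm$. There $\Phi=w^3/3-sw+o(1)$ by \eqref{dPhi}, and
\[
\pm\re\big(\tfrac13w^3-sw\big)\le|\re w|\,\big(\tfrac13(\re w)^2-(\im w)^2+L\big).
\]
The right side is at most $3$ on the new segments and at most $-c|w|^3$ on the slanted sides. Outside the local part, $n$ times the right side of \eqref{desc} is at most $-c|w|^2$, by \eqref{sizes}. Since $|\ell'|\le C/\theta$ on the contours, the term with $\ell$ adds only $O(L^3|w|)$. The cut at $-\theta$ changes $\Phi_0$ by $O(\delta\theta)=o(\theta^2)$. Altogether
\begin{equation}\label{weights}
|e^{\hat\Phi}|\le C\ \text{ on }\CC_\pm,\qquad|e^{\hat\Phi}|\le e^{-c|w|^2}\ \text{ for }|w|\ge\lambda^{1/10},\qquad\int_{\CC_\pm}|e^{\hat\Phi}|\,|dz|\le C\sqrt L\,\delta .
\end{equation}

\paragraph{Localization.}
The function $\Pf B$ is holomorphic near $D^{2r}$. Apply \eqref{gram} to $X=\tan(z-\theta)$ and use $2|\cos\zeta|^2\re\tan\zeta=\sin(2\re\zeta)$. This gives
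\begin{equation}\label{PfB}
|\Pf B|\le\prod_{i=1}^{2r}\big|\sin2(\re z_i-\theta)\big|^{-1/2}\le(CL/\delta)^r\quad\text{on }D^{2r}.
\end{equation}
For complex measures on $D^2$, with $\|\cdot\|$ the total variation, it follows that
\begin{equation}\label{lip}
|\mathcal T(\mu_1)|\le e^{CL\|\mu_1\|/\delta},\qquad|\mathcal T(\mu_1+\mu_2)-\mathcal T(\mu_1)|\le\frac{CL\|\mu_2\|}{\delta}\,e^{CL(\|\mu_1\|+\|\mu_2\|)/\delta}.
\end{equation}
Moreover, in \eqref{T} we may replace $\mu$ by any measure with the same action on functions holomorphic near $D^2$. Let $\mu_{\mathrm{loc}}$ be the measure $A\,dz\,dz'/(2\pi\ii)^2$ with both variables on the local parts of $\CC_-\cup\CC_+$.

\begin{lemma}\label{lem4}
On functions holomorphic near $D^2$ one has $\mu=\mu_{\mathrm{loc}}+\mu_{\mathrm{err}}$, where
\[
\|\mu_{\mathrm{loc}}\|\le CL^2\delta,\qquad\|\mu_{\mathrm{err}}\|\le\delta\,e^{-c\lambda^{1/5}}.
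\]
\end{lemma}

\begin{proof}
We enlarge the small circles to $\CC_\pm$. Apart from $0$ and $\eta$, the only possible poles of $A$ are the zeros of $\sigma(z'-z)$, and $z'=z$ is removable for two variables of the same type. By Lemma \ref{lem2}, $g(\hat z)$ is bounded on $D$ and $H_n(\eta)\to1$.

For two $u$-variables no pole is met, because $D_-$ has width at most $\eta-2\delta$. For a mixed pair we first move $v$. The pole $v=u+\eta$ stays inside. Then we move $u$. The points $v$, $v-\eta$, $v-2\eta$ with $v\in\CC_+$ lie outside $D_-$, at a distance of at least $c\delta/L$. In both cases $|A|\le(CL/\delta)|e^{\hat\Phi(z)+\hat\Phi(z')}|$ on the new contours, and \eqref{weights} gives the required bounds.

For two $v$-variables, the first one moves freely to $\CC_+$. Moving the second produces residues at those points $v'=v\pm\eta$ which lie in $D_+$. Let $I=D_+\cap\{\re z=\frac\pi6\}$, which may be empty. The pole $v-\eta$ occurs for $v\in I+\eta$. The pole $v+\eta$ occurs on the arc of $\CC_+$ with $\re v<\frac\pi6$, and the resulting single integral can be moved to $I$. So both residue terms are measures on pairs $\{z,z+\eta\}$, $z\in I$. By \eqref{string} and \eqref{sizes}, their densities are at most
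\[
C|e^{\Phi(z)+\Phi(z+\eta)}|\le Ce^{-cn+CL^3/\delta}\le e^{-c/\delta^2}.
\]

It remains to bound the double integral over $\CC_+^2$. Away from $v'=v\pm\eta$ we argue as before. If $|v'-v\mp\eta|\le0.1$, one variable is at a distance of at least $0.4$ from $\theta$, which gives a factor $e^{-c/\delta^2}$. A segment of $\CC_+$ and a segment of $\CC_+-\eta$ either make an angle of at least $\pi/6$ or are at least $\delta/(2L)$ apart. Hence $\iint|dv|\,|dv'|/|v'-v\mp\eta|\le CL/\delta$. Since $\delta\le1/\lambda$, all these terms are bounded by $\delta e^{-c\lambda^{1/5}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
By Lemma \ref{lem4} and \eqref{lip}, $E_n(p,q)=\mathcal T(\mu_{\mathrm{loc}})+O(e^{-c\lambda^{1/5}})$. Let $J\ge M$ be an integer, to be chosen. On the local parts $|\re\hat z|\le\eta$. By Lemma \ref{lem2} we may replace $H_{n-1}$, $H_n$ and $1/H_n(\eta)$ by their expansions up to an error $O(n^{-J})=O(\eps^{3J})$. By \eqref{lip} this changes $\mathcal T$ by at most $C_J\,\eps^{3J}e^{CL^3}$.

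Write the modified series in the variables $w$, with kernels $\delta A$ and $\delta B$. Keep $x$, $s$ and the $w$-contours fixed. In \eqref{delta} and \eqref{dPhi} replace $\eps$ by a complex variable $\tilde\eps$ with $|\tilde\eps|\le\lambda^{-1/2}$. Denote the new value of $\delta$ by $\tilde\delta$ and the series by $\mathcal T[\tilde\eps]$. On the local parts we still have
\[
\Phi=\tfrac13w^3-sw+o(1),\qquad|\tilde\delta A|\le CL\,|e^{\hat\Phi(z)+\hat\Phi(z')}|,\qquad\tilde\delta^{-1}\tan\tilde\delta w=w+O(\lambda^{-7/10}).
\]
The last relation and \eqref{gram} give $|\Pf(\tilde\delta B)|\le(CL)^r$. Thus $\mathcal T[\tilde\eps]$ is holomorphic on the disc and bounded by $e^{CL^3}=\lambda^{14CM}$. The constant $C$ does not depend on $J$, since the truncated expansions are $1+o(1)$. By Cauchy's estimate, $\mathcal T[\eps]$ differs from its Taylor polynomial of degree $J-1$ by at most $2\lambda^{14CM-J/2}$. We choose $J=J(M)$ so large that both errors are $O(\eps^M)$.

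Identity \eqref{okada} holds for arbitrary vectors. We can therefore return to the form \eqref{Jice} and apply \eqref{Qj}. For $j<J$ the $j$-th Taylor coefficient is $\langle Q_j\rangle$, with $Q_0=1$, except that the contours end at $|w|=\lambda^{1/10}$. We have $|Q_j|\le C_j(1+|s|)^j\prod(1+|w|)^{4j}$, the product running over all $2r$ variables. By \eqref{gram}, extending the contours to infinity thus costs at most $\exp(L^{C_j}-c\lambda^{3/10})$. Finally the $\langle Q_j\rangle$ are bounded uniformly in $s$ and $x$, by their form found in Section \ref{sec3} and the tail bounds \eqref{tails} below. So the terms with $M\le j<J$ are $O(\eps^M)$.
\end{proof}

\section{Asymptotics for the ASM facet}\label{sec5}

The Painlev\'e II representation of $F_2$ and the asymptotics of the Hastings--McLeod solution \cite{TW94} imply, for all $i,l\ge0$,
\begin{equation}\label{tails}
|s^iF_2^{(l)}(s)|\le C_{i,l}\,e^{-|s|^3/13}\quad(s\le0),\qquad|s^i(1-F_2)^{(l)}(s)|\le C_{i,l}\,e^{-s}\quad(s\ge0).
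\end{equation}

\begin{proof}[Proof of Theorem \ref{thm}]
For $1\le\lambda\le\lambda_0(M)$ it suffices to enlarge $C_M$. Let $\lambda\ge\lambda_0(M)$. By \eqref{tails} and the choice of $L$, the sum $F_2(s)+\sum_{j=1}^{M-1}\eps^j\langle Q_j\rangle$ is $O(\eps^M)$ for $s\le1-L$ and $1+O(\eps^M)$ for $s\ge L^3-1$. The admissible values of $s$ have spacing $2\eps$, and $\Prob(h_N(k)\ge h)$ is nondecreasing in $s$ with values in $[0,1]$. Hence the bound of Proposition \ref{prop2} extends to all $h\in k+2\mathbb Z$. Now substitute $s=t+m\eps/3$ and expand in $\eps$. The Taylor remainders are uniform by \eqref{tails}. By \eqref{coef} the first order term cancels and the second order term is $\alpha t^2F_2'-\beta F_2''$.
\end{proof}

Note that $\lambda^3\asymp(\frac n2-|k|)^2/n$. The Tracy--Widom limit therefore holds whenever $\frac n2-|k|\gg n^{1/2}$, that is, all the way to the window in which the GUE corners process of \cite{G14} takes over. The error is of order $(1-4x^2)^{-4/3}N^{-2/3}$, in line with the slow convergence seen in \cite{PS23} near the contact points. No other centering or scaling improves on this order.

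\begin{corollary}\label{cor1}
There are constants $c,C,\lambda_1>0$ such that, whenever $\lambda\ge\lambda_1$,
\[
c\lambda^{-2}\le\inf_{a_0,a_1\in\mathbb R}\ \sup_{h\in k+2\mathbb Z}\big|\Prob\big(h_N(k)\ge h\big)-F_2(a_0+a_1t)\big|\le C\lambda^{-2}.
\]
\end{corollary}

\begin{proof}
The upper bound is \eqref{main} with $M=2$. Suppose that the distance is $o(\lambda^{-2})$ along a sequence with $\lambda\to\infty$ and $x\to x_*$. Since $F_2'>0$, \eqref{intro} gives
\[
\lambda^2(a_0+a_1t-t)=\alpha(x_*)t^2-\beta(x_*)F_2''(t)/F_2'(t)+o(1),
\]
uniformly over the admissible $t$ in any compact interval. The limit on the right would then be affine in $t$. This is impossible, because $\alpha>0$ and $F_2''/F_2'\sim-2\sqrt t$ as $t\to\infty$.
\end{proof}

Let us translate to the normalization of \cite{PS23}, which uses $N$ and $y=k/N$. For $|y|\le x_0<\frac12$ one has $\lambda=(\Gamma(y)N)^{1/3}(1+O(1/N))$ and $n\hma(x)=N\hma(y)+\hma(y)-y\hma'(y)+O(1/N)$. Thus, uniformly in $h\in k+2\mathbb Z$,
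\begin{equation}\label{offset}
\Prob\big(h_N(k)\ge h\big)=F_2\Big(\frac{N\hma(y)+\varrho(y)-h}{(\Gamma(y)N)^{1/3}}\Big)+O(N^{-2/3}),
\end{equation}
where
\[
\varrho(y)=3-\sqrt{\frac3{1-y^2}}-\frac43(1-y^2).
\]
By the inequality between arithmetic and geometric means, $\varrho(y)<0$ for all $|y|<\frac12$. Without the offset the error is therefore of exact order $N^{-1/3}$, and with it of exact order $N^{-2/3}$. This confirms both expectations stated at the end of \cite{PS23}.

The simulations in \cite{PS23} measure point probabilities and the variance. These are covered as well. We write $m_j=\mathbb E\,\xi_{\mathrm{TW}}^j$.

\begin{corollary}\label{cor2}
Under the assumptions of Theorem \ref{thm}, uniformly in $N$, $k$ and $h$,
\[
\tfrac\lambda2\,\Prob\big(h_N(k)=h\big)=F_2'(t-\lambda^{-1})+O(\lambda^{-2}).
\]
Uniformly in $|x|\le x_0<\frac12$,
\begin{align*}
\mathbb E\,h_N(k)&=n\hma(x)-m_1\lambda-\tfrac43(1-x^2)+\alpha(x)\,m_2\,\lambda^{-1}+O(N^{-2/3}),\\
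\mathrm{Var}\,h_N(k)&=(m_2-m_1^2)\lambda^2+\tfrac13-2\beta(x)-2\alpha(x)(m_3-m_1m_2)+O(N^{-1/3}).
\end{align*}
\end{corollary}

\begin{proof}
Let $\mathbb F(t)$ be the approximation in \eqref{main} and put $\xi=t-\eps$. Then
\[
\Prob\big(h_N(k)=h\big)=\mathbb F(\xi+\eps)-\mathbb F(\xi-\eps)+O(\eps^M).
\]
With $M=3$ this is the first claim. Now let $|x|\le x_0$, and regard $\xi$ as a random variable through $h_N(k)=n\hma(x)-\frac m3-1-\lambda\xi$. It takes $O(\lambda^3)$ values, all of size $O(\lambda^2)$. For large $M$ the errors $O(\eps^M)$ are therefore negligible in its first two moments. By \eqref{tails} and Poisson summation, the sums over the grid can be replaced by integrals, up to errors smaller than any power of $\eps$. The moments are thus those of $d\mathbb F$ convolved with the uniform law on $[-\eps,\eps]$. We have $\int F_{2,2}\,dt=\alpha m_2$ and $\int tF_{2,2}\,dt=\alpha m_3+\beta$. Integration by parts gives
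\[
\mathbb E\,\xi=m_1-\eps^2\alpha m_2+O(\eps^3),\qquad\mathbb E\,\xi^2=m_2+\eps^2\big(\tfrac13-2\alpha m_3-2\beta\big)+O(\eps^3),
\]
and the two formulas follow.
\end{proof}

Our results concern the one-point law at the ice point. Proposition \ref{prop1} holds for every $\Delta=\cos\eta$, but Lemma \ref{lem1} and the Pfaffian form \eqref{T} use $\eta=\pi/3$. For general weights, where the limit law is known if $a,b\le c$ \cite{LZ26}, our method does not yet yield a rate.

\end{document}
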